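\documentclass[10pt,a4paper,twoside]{amsart}

\usepackage{amsmath,amssymb,amsthm,amscd}

\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{nota}{Notation}
\numberwithin{equation}{section}

\newcommand{\hX}{{\widehat{X}}}
\newcommand{\tX}{{\widetilde{X}}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
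\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cT}{{\mathcal T}}

\begin{document}

\title[Dimension formulas for $T^1$ and $T^2$]{A short proof of the
dimension formulas for $T^1$ and $T^2$ of rational surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section*{Introduction}

In this paper we give a short proof of the formulas of Christophersen
and Gustavsen for the dimensions of $T^1_X$ and $T^2_X$, where $X$ is a
rational surface singularity of embedding dimension $e\ge 4$. The first
space classifies the first order deformations of $X$, and the second
receives the obstructions to extending them. The formulas compare both
with the corresponding spaces for the blow-up $\hX$ of the maximal ideal.

Several classes of singularities were understood before the general
case. Behnke, Kahn and Riemenschneider computed $T^1$ for quotient
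singularities (\cite{BKR}), and Behnke and Kn\"orrer extended their
result (\cite{BK}). Behnke and Christophersen showed, by studying the
deformations of a hyperplane section, that
$\dim T^2_X/xT^2_X=(e-2)(e-4)$ for a general element $x$ of the maximal
ideal (\cite{BC}). De Jong and van Straten found both dimensions when
the fundamental cycle is reduced (\cite{JS}). The general result,
\cite[Theorems 3.8 and 3.13]{CG}, is
\begin{align*}
\dim T^1_X&=(e-4)+\dim T^1_{\hX}+c(X)\\
\dim T^2_X&=(e-2)(e-4)+\dim T^2_{\hX}+c(X)\, ,
\end{align*}
with the correction term $c(X)$ recalled in Definition~\ref{cdef}.

The proof in \cite{CG} starts from a spectral sequence for the cotangent
cohomology of $X$ with values in sheaves on $\hX$. It takes the number
$(e-2)(e-4)$ from the theorem of \cite{BC}. The number $e-4$ comes from a
separate study of vector fields on the minimal resolution, which uses the
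equivariance of that resolution, a vanishing theorem of Wahl and a
computation sequence for the fundamental cycle. Stevens gave a second
proof of the $T^2$ formula with Harrison cohomology, and extended it to
the higher $T^i$ (\cite{St}). His argument also uses the spectral
sequence and the count by hyperplane sections. He derives the $T^1$
formula when $X$ has a deformation of a special kind, and shows that such
a deformation need not exist.

The proof given here needs none of these tools. From the theory of
rational singularities it uses only the three classical theorems stated
in Section~\ref{rational}, all of which are also used in \cite{CG}. The
main observation is that both numbers come from one application of
Riemann--Roch. Let $M$ be the blow-up of the ambient space and $C$ the
exceptional curve of $\hX$. Then the normal sheaf of $\hX$ in $M$
satisfies
\[
\chi\bigl(\cN_{\hX/M}(kC)|_C\bigr)=(e-2)\bigl(e+2-k(e-1)\bigr)\, .
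\]
For $k=2$ this is $-(e-2)(e-4)$, and the $T^2$ formula follows by taking
global sections in the presentation of $T^2$ by relations
(Theorem~\ref{t2}). The case $k=1$ gives the $T^1$ formula, through the
chain rule relating the Jacobian matrices of $X$ and $\hX$
(Theorem~\ref{t1}).

We keep three ideas from \cite{CG}. The equations and relations of $X$
can be divided down to those of $\hX$ (\cite[Lemma 2.6]{CG}). Sections
on $C$ vanish because they are constant and satisfy linear equations
(\cite[Proposition 3.2]{CG}, which builds on \cite{Wa87}). Finally,
$c(X)$ can be expressed by the normal sheaf
(\cite[Propositions 3.1 and 4.1]{CG}). We prove each of these in the form
needed, so that no result of \cite{CG} is assumed. For cones, the use of
twisted normal sheaves goes back to Schlessinger (\cite{Sch}).

\section{Preliminaries}

\subsection{Results on rational singularities}\label{rational}
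Write $X=\Spec A$ and $A=P/I$, where $P$ is a regular local $\CC$ algebra
essentially of finite type, with residue field $\CC$ and regular
parameters $x_1,\dots,x_e$. Throughout, $e\ge4$ is the embedding
dimension of $X$, and
\[
d:=e-1\, .
\]
The maximal ideals of $P$ and $A$ are both called $\m$, and the
associated graded rings are $\bar P$ and $\bar A$. We assume that $X$ is
a rational surface singularity. Thus $X$ is normal and its minimal
resolution $\tX$ has $H^1(\tX,\cO_\tX)=0$. Let $Z$ be the fundamental
cycle and $K$ a canonical divisor on $\tX$.

\begin{theorem}[Artin \cite{Ar}]\label{artin}
We have $\m\cO_\tX=\cO_\tX(-Z)$, $\chi(\cO_Z)=1$ and $Z^2=-d$. Hence
$K\cdot Z=d-2$ by adjunction.
\end{theorem}

\begin{theorem}[Tjurina \cite{Tj}]\label{tjurina}
The blow-up $\hX$ of $X$ in $\m$ is normal.
\end{theorem}

\begin{theorem}[Wahl \cite{Wa77}]\label{wahl}
There is a free resolution
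\[
0\to P^{b_{e-2}}\to\dots\xrightarrow{\phi_3}P^{b_2}
\xrightarrow{\phi_2}P^{b_1}\xrightarrow{\phi_1}P\to A\to0\, ,
\qquad b_i=i\tbinom{d}{i+1}\, ,
\]
in which $\phi_1$ has entries in $\m^2$ and the other $\phi_i$ have
entries in $\m$. The quadratic part $\bar\phi_1$ of $\phi_1$ and the
linear parts $\bar\phi_i$ of the other $\phi_i$ form a minimal free
resolution of $\bar A$ over $\bar P$.
\end{theorem}

\begin{nota}
We write $\cO$ for $\cO_\hX$, and cohomology is taken on $\hX$. Let
$M\supset\hX$ be the blow-up of $\Spec P$ in $\m$, and let
$C=\Proj\bar A\subset{\mathbb P}^{d}$ be the exceptional divisor of
$\hX$. So $\m\cO=\cO(-C)$ and $\cO_C(C)=\cO_C(-1)$. For a sheaf $\cE$ on
$\hX$ we put $\cE|_C=\cE/\m\cE$.
\end{nota}

The first two theorems give a morphism $p:\tX\to\hX$ with $p^*C=Z$ and
$p_*\cO_\tX=\cO$. It is an isomorphism outside finitely many closed
points of $\hX$. Since $X$ is normal and $H^1(\cO)$ injects into
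$H^1(\tX,\cO_\tX)$, we have
\begin{equation}\label{cohO}
H^0(\cO)=A\, ,\qquad H^1(\cO)=0\, .
\end{equation}
The fibres of $\hX\to X$ have dimension at most one. On coherent sheaves
$H^2$ is therefore zero and $H^1$ is right exact. Each such $H^1$ is
finite dimensional, being a finite $A$ module supported at $\m$.

By Theorem~\ref{wahl} and the Auslander--Buchsbaum formula, $\bar A$ has
depth $2$. So $H^0(\cO_C(k))=\bar A_k$ for all $k$, and in particular
\begin{equation}\label{cohC}
H^0(\cO_C)=\CC\, ,\qquad H^0(\cO_C(1))=\bar P_1\, .
\end{equation}

\subsection{Cotangent cohomology}
We use the elementary descriptions from \cite{LS}. Let $B=Q/J$, where $Q$
is a localization of a smooth $\CC$ algebra and $J=(g_1,\dots,g_m)$. Let
$R\subset Q^m$ be the module of relations among the $g_j$. It contains
the submodule $R_0$ generated by the Koszul relations
$g_i\varepsilon_j-g_j\varepsilon_i$, where the $\varepsilon_i$ are the
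standard basis vectors. For a $B$ module $W$,
\begin{align*}
T^1_B(W)&=\Coker\bigl(\Der(Q,W)\to\Hom_Q(J,W)\bigr)\, ,
\qquad T^1_B=T^1_B(B)\, ,\\
T^2_B&=\Coker\bigl(\Hom_Q(Q^m,B)\to\Hom_Q(R/R_0,B)\bigr)\, .
\end{align*}
The ideal $J$ annihilates $R/R_0$, because
$g_ir=\sum_jr_j(g_i\varepsilon_j-g_j\varepsilon_i)$ for $r\in R$.

We put $T^i_X=T^i_A$. On $\hX$ the modules $T^1_B$ and $T^2_B$ form
sheaves $\cT^1_\hX$ and $\cT^2_\hX$, supported at the finitely many
singular points. As $H^2$ vanishes, the global spaces in the formulas
have the usual dimensions
\begin{equation}\label{global}
\dim T^1_\hX=h^1(\Theta_\hX)+h^0(\cT^1_\hX)\, ,\qquad
\dim T^2_\hX=h^0(\cT^2_\hX)=\sum_{q\in\hX}\dim T^2_{\hX,q}\, .
\end{equation}

\begin{definition}[{\cite[Definition 3.7]{CG}}]\label{cdef}
Let $\cF^1$ be the coherent sheaf on $\hX$ whose sections over an affine
open set $\Spec B$ are $T^1_A(B)$. The \emph{correction term} is
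$c(X):=h^1(\m\cF^1)$.
\end{definition}

We also need a classical fact about isolated singularities in
characteristic zero (see \cite{Se}).

\begin{lemma}\label{der}
Every $\CC$ derivation $D$ of $A$ satisfies $D(\m)\subset\m$.
\end{lemma}
\begin{proof}
Lift $D$ to $P$, so that $D(I)\subset I$. Let $\mathfrak a\subset P$ be
generated by $I$ and all determinants $\det(\delta_ig_j)$ of size $e-2$
with $\delta_i\in\Der(P)$ and $g_j\in I$. This ideal is $\m$-primary by
the Jacobian criterion. It is stable under $D$, because
$D\delta g=[D,\delta]g+\delta Dg$. Given $x\in\m$, choose $n$ with
$x^n\in\mathfrak a$. Then $n!\,(Dx)^n\equiv D^n(x^n)\equiv0$ modulo $\m$.
\end{proof}

\section{Linear relations and blowing up}

\subsection{Equations and relations on the blow-up}
Write $\phi_1=(f_1,\dots,f_{b_1})$, and let $\kappa$ be the matrix whose
columns are the Koszul relations among the $f_j$. Choose a matrix $\psi$
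over $P$ with
\[
\phi_2\psi=\kappa\, .
\]
The linear terms of this equation say that $\bar\phi_2\,\psi(0)=0$. The
columns of $\bar\phi_2$ are linearly independent over $\CC$ by
minimality, so $\psi$ has entries in $\m$. The quadratic terms then give
$\bar\phi_2\bar\psi=\bar\kappa$. Here $\bar\psi$ is the linear part of
$\psi$, and $\bar\kappa$ is the matrix of Koszul relations among the
quadrics $\bar f_j$. Consequently the module $R/R_0$ for the $f_j$, and
its analogue for the $\bar f_j$, are
\begin{equation}\label{pres}
R/R_0=\Coker(\phi_3,\psi)\, ,\qquad
\bar R/\bar R_0=\Coker(\bar\phi_3,\bar\psi)\, .
\end{equation}
(If $e=4$, then $b_3=0$ and $\phi_3$ is the empty matrix.)

Let $x$ be one of the $x_i$. The corresponding \emph{charts} of $M$ and
$\hX$ have coordinate rings $Q=P[\m/x]$ and $B=A[\m/x]$, and $x$ is the
equation of $C$ in $\Spec B$.

\begin{lemma}\label{chart}
The complex
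\[
L:\qquad\dots\to Q^{b_3}\xrightarrow{\phi_3/x}Q^{b_2}
\xrightarrow{\phi_2/x}Q^{b_1}\xrightarrow{\phi_1/x^2}Q\to B\to0
\]
is exact.
\end{lemma}
\begin{proof}
The element $x$ is a non-zero divisor on each term. The complex $L/xL$ is
the dehomogenization of the augmented graded resolution of $\bar A$, so
it is exact. Hence $x$ acts bijectively on the homology of $L$, which
therefore equals the homology of $L[1/x]$. Up to multiplying the maps by
units, $L[1/x]$ is the augmented resolution of $A$ localized at $x$, and
this is exact.
\end{proof}

\subsection{Two sheaves of row vectors}
We let matrices act on row vectors from the right, and define coherent
sheaves on $\hX$ by
\[
\cN:=\{a\in\cO^{b_1}: a\phi_2=0\}\, ,\qquad
\cG:=\{a\in\cO^{b_2}: a\phi_3=0,\ a\psi=0\}\, .
\]
On a chart the defining equations may be multiplied or divided by $x$,
since $B$ is a domain. In particular
\begin{equation}\label{sat}
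\cN\cap\m\cO^{b_1}=\m\cN\, ,\qquad \cG\cap\m\cO^{b_2}=\m\cG\, .
\end{equation}

The sections of $\cN$ over $\Spec B$ are $\Hom_P(I,B)$. So the Jacobian
matrix $(\partial f_j/\partial x_i)$ defines a map
$\partial:\cO^e\to\cN$ with cokernel $\cF^1$. By \eqref{cohO} and
\eqref{pres} we have $H^0(\cN)=\Hom_P(I,A)$ and
$H^0(\cG)=\Hom_P(R/R_0,A)$. Hence
\begin{equation}\label{TX}
T^1_X=H^0(\cN)/\partial(A^e)\, ,\qquad
T^2_X=H^0(\cG)/A^{b_1}\phi_2\, .
\end{equation}
The same two sheaves describe the blow-up and the correction term.

\begin{proposition}\label{ident}
\mbox{}
\begin{enumerate}
\item[\textup{(i)}] The map $\nu\mapsto(\nu(f_j))_j$ is an isomorphism
$\cN_{\hX/M}\simeq\m^2\cN=\cN(-2C)$.
\item[\textup{(ii)}] The sheaf $\cO^{b_1}\phi_2$ is contained in $\m\cG$,
and the quotient is isomorphic to $\cT^2_\hX$.
\item[\textup{(iii)}] The image of $\partial$ is contained in $\m\cN$,
and $c(X)=h^1(\m\cN)$.
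\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma~\ref{chart} the ideal $J$ of $\hX$ in a chart is generated by
the $g_j=f_j/x^2$, with relation matrix $\phi_2/x$. So
$\nu\mapsto(\nu(g_j))_j$ identifies $\Hom_Q(J,B)$ with the sections of
$\cN$. Since $\nu(f_j)=x^2\nu(g_j)$, we get (i).

The Koszul relations among the $g_j$ are the columns of
$\kappa/x^2=(\phi_2/x)(\psi/x)$. By Lemma~\ref{chart} the relations
modulo these form the module $\Coker(\phi_3/x,\psi/x)$, whose
homomorphisms to $B$ are the sections of $\cG$. Thus, on the chart,
\[
\cT^2_\hX=\cG/\cO^{b_1}(\phi_2/x)\simeq x\cG/\cO^{b_1}\phi_2\, .
\]
Sheaves with finite support which are locally isomorphic are isomorphic,
so (ii) follows.

The $\partial f_j/\partial x_i$ lie in $\m$, so $\partial$ maps into
$\m\cN$ by \eqref{sat}. We get an exact sequence
\begin{equation}\label{mF}
\cO^e\xrightarrow{\partial}\m\cN\to\m\cF^1\to0\, .
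\end{equation}
Since $H^1$ is right exact and $H^1(\cO)=0$, this proves (iii).
\end{proof}

\section{The formulas}

\subsection{Computations on the exceptional curve}
We need one vanishing statement and one Euler characteristic.

\begin{proposition}\label{vanish}
We have $H^0(\cN|_C)=H^0(\cG|_C)=0$. Hence $H^0(\m\cN)=H^0(\cN)$ and
$H^0(\m\cG)=H^0(\cG)$.
\end{proposition}
\begin{proof}
By \eqref{sat}, $\cN|_C$ is a subsheaf of $\cO_C^{b_1}$. So by
\eqref{cohC} a global section is a constant vector $\lambda$. On each
chart, reduce the equation $a(\phi_2/x)=0$ modulo $x$. It shows that the
linear forms in $\lambda\bar\phi_2$ vanish on the scheme $C$, so they are
zero by \eqref{cohC}. Then
$\lambda\bar\kappa=\lambda\bar\phi_2\bar\psi=0$, that is,
$\lambda_j\bar f_i=\lambda_i\bar f_j$ for all $i$ and $j$. The $\bar f_j$
are linearly independent and there are $\binom d2\ge3$ of them, so
$\lambda=0$.

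In the same way a global section of $\cG|_C$ is a constant vector $\mu$
with $\mu\bar\phi_3=0$ and $\mu\bar\psi=0$ over $\bar P$. By \eqref{pres}
it is a homomorphism $\bar R/\bar R_0\to\bar P$. The source is
annihilated by $\bar f_1\ne0$ and $\bar P$ is a domain, so $\mu=0$.
\end{proof}

The next lemma is Riemann--Roch on $C$, for sheaves that need not be
locally free everywhere.

\begin{lemma}\label{rr}
Let $\cE$ be a torsion free coherent sheaf of rank $r$ on $\hX$, and let
$\Delta$ be a divisor on $\tX$. Suppose that, outside finitely many
closed points of $\hX$, the map $p$ is an isomorphism, $\cE$ is locally
free and $\det\cE\simeq\cO_\tX(\Delta)$. Then
\[
\chi(\cE|_C)=r+\Delta\cdot Z\, .
\]
\end{lemma}
\begin{proof}
For a coherent sheaf $\cH$ on $\hX$, the kernel and cokernel of the
natural map $u:\cH\otimes\cO(-C)\to\cH$ are $\cO_C$ modules. Put
$\chi_C(\cH)=\chi(\Coker u)-\chi(\Ker u)$. This function is additive on
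short exact sequences by the snake lemma, and it is zero on sheaves of
finite length. As $\cE$ is torsion free, $\chi_C(\cE)=\chi(\cE|_C)$.

The double dual $\widetilde\cE$ of $p^*\cE$ is locally free, since $\tX$
is a regular surface. The kernel and cokernel of
$\cE\to p_*\widetilde\cE$ have finite length, and so does
$R^1p_*\widetilde\cE$. Push forward the sequence
$0\to\widetilde\cE(-Z)\to\widetilde\cE\to\widetilde\cE|_Z\to0$ and use
the projection formula. The result is
\[
\chi(\widetilde\cE|_Z)
=\chi_C(p_*\widetilde\cE)-\chi_C(R^1p_*\widetilde\cE)=\chi_C(\cE)\, .
\]
By Riemann--Roch on $Z$ the left side is
$r\chi(\cO_Z)+c_1(\widetilde\cE)\cdot Z$, and $\chi(\cO_Z)=1$. Finally,
$c_1(\widetilde\cE)$ differs from $\Delta$ by a combination of curves
contracted by $p$, and these have intersection zero with $Z=p^*C$.
\end{proof}

\begin{corollary}\label{numbers}
We have
\[
\chi(\cO_C(-1))=1-d\, ,\quad
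\chi\bigl((\m\cN)|_C\bigr)=3(d-1)\, ,\quad
\chi(\cN|_C)=-(d-1)(d-3)\, .
\]
\end{corollary}
\begin{proof}
For the first equality take $\cE=\cO(C)$ and $\Delta=Z$. Since $M$ is the
blow-up of a smooth point in dimension $d+1$, we have
$\omega_M|_\hX\simeq\cO(dC)$. By adjunction on the smooth locus of $\hX$,
Lemma~\ref{rr} applies to $\cN_{\hX/M}(kC)$ with $r=d-1$ and
$\Delta=K-dZ+k(d-1)Z$. Theorem~\ref{artin} now gives
\begin{align*}
\chi\bigl(\cN_{\hX/M}(kC)|_C\bigr)&=(d-1)+(d-2)+d^2-kd(d-1)\\
&=(d-1)(d+3-kd)\, .
\end{align*}
By Proposition~\ref{ident}~(i), $\m\cN$ and $\cN$ are the cases $k=1$ and
$k=2$.
\end{proof}

\subsection{The $T^2$ formula}

\begin{theorem}\label{t2}
Every rational surface singularity $X$ of embedding dimension $e\ge4$
satisfies
\[
\dim T^2_X=(e-2)(e-4)+\dim T^2_\hX+c(X)\, .
\]
\end{theorem}
\begin{proof}
By \eqref{TX} and Proposition~\ref{vanish},
$T^2_X=H^0(\m\cG)/A^{b_1}\phi_2$. The definition of $\cN$ and
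Proposition~\ref{ident}~(ii) give exact sequences
\[
0\to\cN\to\cO^{b_1}\to\cO^{b_1}\phi_2\to0\, ,\qquad
0\to\cO^{b_1}\phi_2\to\m\cG\to\cT^2_\hX\to0\, .
\]
By \eqref{cohO}, the first yields
$H^0(\cO^{b_1}\phi_2)/A^{b_1}\phi_2\simeq H^1(\cN)$ and
$H^1(\cO^{b_1}\phi_2)=0$. The second then yields an exact sequence
\[
0\to H^1(\cN)\to T^2_X\to H^0(\cT^2_\hX)\to0\, .
\]
Since $H^0(\cN|_C)=0$, the sequence $0\to\m\cN\to\cN\to\cN|_C\to0$ shows
that
\[
h^1(\cN)=h^1(\m\cN)-\chi(\cN|_C)\, .
\]
This equals $c(X)+(d-1)(d-3)$ by Proposition~\ref{ident}~(iii) and
Corollary~\ref{numbers}. Now use \eqref{global} and $d=e-1$.
\end{proof}

\subsection{The $T^1$ formula}
Consider the map
\[
\iota:\Theta_M|_\hX\to\cO^e\, ,\qquad D\mapsto(Dx_1,\dots,Dx_e)\, .
\]
In the chart with coordinates $x=x_1$ and $t_i=x_i/x$ for $i\ge2$, it
sends $\partial/\partial x$ to $(1,t_2,\dots,t_e)$ and
$\partial/\partial t_i$ to $x\varepsilon_i$. The other charts are
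similar. So $\iota$ is injective, and its cokernel is the quotient of
$\cO_C^e$ by the tautological subbundle $\cO_C(-1)$. The chain rule
$Df_j=\sum_i(Dx_i)\,\partial f_j/\partial x_i$ and
Proposition~\ref{ident}~(i) and (iii) give a commutative diagram with
exact rows
\begin{equation}\label{diagram}
\begin{CD}
0@>>>\Theta_M|_\hX@>{\iota}>>\cO^e@>>>\cO_C^e/\cO_C(-1)@>>>0\\
@. @VVV @VV{\partial}V @VVV\\
0@>>>\cN_{\hX/M}@>>>\m\cN@>>>(\m\cN)|_C@>>>0\, .
\end{CD}
\end{equation}

\begin{theorem}\label{t1}
Every rational surface singularity $X$ of embedding dimension $e\ge4$
satisfies
\[
\dim T^1_X=(e-4)+\dim T^1_\hX+c(X)\, .
\]
\end{theorem}
\begin{proof}
View the columns of \eqref{diagram} as complexes in degrees $0$ and $1$.
The diagram is then an exact sequence $0\to\cL'\to\cL\to\cL''\to0$, and
we compute the hypercohomology of its terms.

The cohomology sheaves of $\cL'$ are $\Theta_\hX$ and $\cT^1_\hX$. Since
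$H^2(\Theta_\hX)=H^1(\cT^1_\hX)=0$, we get from \eqref{global}
\[
\dim\HH^1(\cL')=\dim T^1_\hX\, ,\qquad\HH^2(\cL')=0\, .
\]
By \eqref{cohO}, $\HH^0(\cL)$ and $\HH^1(\cL)$ are the kernel and
cokernel of $\partial:A^e\to H^0(\m\cN)$, and $\HH^2(\cL)=H^1(\m\cN)$.
So Proposition~\ref{vanish}, \eqref{TX} and
Proposition~\ref{ident}~(iii) give
\[
\HH^0(\cL)=\Der(A)\, ,\qquad\HH^1(\cL)=T^1_X\, ,\qquad
\dim\HH^2(\cL)=c(X)\, .
\]
Lemma~\ref{rr} gives $\chi(\cO_C)=1$, so by Corollary~\ref{numbers}
\[
\chi(\cL'')=(d+1)-(1-d)-3(d-1)=3-d\, .
\]

By Lemma~\ref{der}, a derivation of $A$ has all $Dx_i$ in $\m$, so the
map $\HH^0(\cL)\to\HH^0(\cL'')$ is zero. The rest of the long exact
sequence consists of
\[
0\to\HH^0(\cL'')\to\HH^1(\cL')\to T^1_X\to\HH^1(\cL'')\to0
\]
and an isomorphism $\HH^2(\cL)\simeq\HH^2(\cL'')$. Therefore
\[
\dim T^1_X-\dim T^1_\hX=\dim\HH^2(\cL'')-\chi(\cL'')=c(X)+d-3\, .
\qedhere
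\]
\end{proof}

\section{About the correction term $c(X)$}

The proofs of the two formulas are now complete. The correction term can
be positive; see \cite[Section 4]{CG} and \cite{Gu} for examples and
estimates. To recover the formulas of de Jong and van Straten one needs
its vanishing for a reduced fundamental cycle
(\cite[Proposition 4.2~(i)]{CG}). This can also be read off from
diagram~\eqref{diagram}.

\begin{proposition}
If the fundamental cycle of $X$ is reduced, then $c(X)=0$.
\end{proposition}
\begin{proof}
It suffices to show that $\m\cF^1$ has finite support. It is zero off
$C$, since $X$ is smooth outside its closed point. As $Z$ is reduced,
both $\hX$ and $C$ are smooth at all but finitely many points of $C$. We
work in the stalks at such a smooth point, in a chart where $C$ has the
equation $x$. There is then a $\theta\in\Theta_\hX$ with $\theta(x)=1$,
and $\Theta_M|_\hX\to\cN_{\hX/M}$ is surjective.

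Let $a\in\m\cN$. By \eqref{diagram} we can write $xa=\partial\iota(D)$
with $D\in\Theta_M|_\hX$. Replacing $D$ by $D-D(x)\theta$, we may assume
that $D(x)=0$. Then $D(x_i)=xD(x_i/x)$ for all $i$, so $\iota(D)=xv$ with
$v\in\cO^e$. Hence $a=\partial(v)$, and by \eqref{mF} the stalk of
$\m\cF^1$ is zero.
\end{proof}

\end{document}
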